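\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem*{rk}{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\f}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ste}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Depth of the essential ideal]{The depth of the essential ideal
in the cohomology of a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

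\begin{abstract}
\noindent
Carlson asked whether the essential ideal in the mod-$p$ cohomology of a
finite $p$-group is always a Cohen--Macaulay module. We show that the answer
is no for every prime. If $n$ is the largest rank of an elementary abelian
direct factor of the group, then the dimension of the essential ideal exceeds
its depth by at most $\max(0,n-2)$. This bound is attained for all $p$
and all~$n$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}
\noindent
Let $p$ be a prime and $G$ a finite $p$-group, and write $H^*(G)$ for
$H^*(G,\f)$. The \emph{essential ideal} $\Ess(G)$ is the intersection of the
kernels of the restriction maps to the proper subgroups of~$G$. Let $z$ be the
$p$-rank of the centre of~$G$, and choose $z$ homogeneous classes whose
restrictions to the largest central elementary abelian subgroup form a system
of parameters. Then $\Ess(G)$ is finitely generated over the polynomial algebra
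on these classes, and it has Krull dimension~$z$ unless it is
zero~\cite[\S1]{Green}. Carlson asked whether it is always free over this
algebra, or equivalently whether it is always Cohen--Macaulay
(Question~5.4 in~\cite{Carlson}). We refer to~\cite{Green} for this
formulation, and for an earlier and weaker version due to M\`ui.

Write $G = H \times V$, where $V$ is elementary abelian of rank~$n$ and $H$ has
no direct factor of order~$p$. The number~$n$ depends only on~$G$.
Green~\cite{Green} proved that the answer to Carlson's question is yes if
$n \leq 1$. Altunbulak Aksu and Green~\cite{AG} proved that it is yes if $H=1$:
for odd~$p$ the M\`ui invariants are a basis of $\Ess(V)$ over the polynomial
part of $H^*(V)$. Kuhn~\cite{Kuhn} established freeness in all cases for the
central essential ideal, a variant which agrees with $\Ess(G)$ if $n=0$.
A different question of Carlson, on depth and associated primes, was recently
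answered in the negative in~\cite{Dai}. As far as we know, the question about
$\Ess(G)$ has remained open for $n \geq 2$ and $H \neq 1$.

In this paper we decide for which~$n$ the answer is always yes, and we measure
the failure for all other~$n$. We begin with a bound that holds for every group.

\begin{theorem}
\label{thm:bound}
Let $G$ be a finite $p$-group with $\Ess(G) \neq 0$, and let $z$ and $n$ be as
above. Then
\[
\depth \Ess(G) \geq \min(z,\, z-n+2) \, .
\]
In particular $\Ess(G)$ is Cohen--Macaulay if $n \leq 2$.
\end{theorem}

\noindent
Our main result is that this bound cannot be improved.

\begin{theorem}
\label{thm:sharp}
For every prime~$p$ and every $n \geq 3$ there is a finite $p$-group
$G = H \times V$ as above, with $V$ of rank~$n$, such that $\Ess(G) \neq 0$ and
\[
\depth \Ess(G) = z-n+2 \, .
\]
So $\Ess(G)$ is not Cohen--Macaulay, and Carlson's question has a negative
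answer.
\end{theorem}

\noindent
By extension of scalars, both theorems hold over any field of
characteristic~$p$.

The ideal $\Ess(H \times V)$ is determined by $\Ess(H)$, considered as a module
over the cohomology of the Frattini quotient $H/\Phi(H)$. To prove
Theorem~\ref{thm:sharp} we write down a module for which the outcome has small
depth, and then we show that a large class of modules occurs in essential
cohomology. For an ideal $I$ in $H^*(E)$, denote by $I^\perp$ its annihilator
in the mod-$p$ homology $H_*(E)$. This is an $H^*(E)$-module under the cap
product.

\begin{theorem}
\label{thm:realize}
Let $E$ be an elementary abelian $p$-group and $e \geq 2$. Let
$I \subseteq H^*(E)$ be a homogeneous ideal which is closed under the Steenrod
algebra and satisfies $H^{>2e-2}(E) \subseteq I \subseteq H^{\geq e}(E)$.
Then there is a finite $p$-group~$H$ with no direct factor of order~$p$, and a
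decomposition $H/\Phi(H) = E \times E'$, such that a degree shift of $I^\perp$
is a direct summand of the $H^*(E \times E')$-module $\Ess(H)$.
Here $H^*(E \times E')$ acts on $I^\perp$ via restriction to~$E$.
\end{theorem}

\paragraph{Structure of the paper}
We describe $\Ess(H \times V)$ and prove Theorem~\ref{thm:bound}
in~\S\ref{section:products}. The module needed for Theorem~\ref{thm:sharp} is
constructed in~\S\ref{section:Dickson}. In~\S\ref{section:nilpotent} we use
infinite unitriangular groups to represent homology classes on torsion-free
nilpotent groups. This is applied in~\S\ref{section:transfer}, where
Theorems \ref{thm:realize} and~\ref{thm:sharp} are proved.

\section{Direct products and the lower bound}
\label{section:products}

\begin{notn}
For a cohomology class $\alpha$ of degree one we set $\bar\alpha = \alpha$ if
$p=2$, and $\bar\alpha = \beta(\alpha)$ if $p$ is odd. The degree
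of~$\bar\alpha$ is denoted by~$\eps$. Let $S \subseteq H^*(V)$ be the polynomial
algebra generated by the $\bar a$ with $a \in H^1(V)$, let $S^i$ be its
component of polynomial degree~$i$, and let $S_+$ be the ideal of elements
without constant term. We write $L \in S$ for the product of one nonzero
element from each line in~$S^1$. This is the essential class $L_n(V)$
of~\cite{AG}. Its polynomial degree is $1+p+\cdots+p^{n-1}$.
\end{notn}

\begin{defn}
Let $E$ be an elementary abelian $p$-group and $N$ a graded $H^*(E)$-module.
For $0 \neq a \in H^1(V)$ and $\alpha \in H^1(E)$ set
\[
N_{a,\alpha} = \frac{N \otimes H^*(V)}
{(a-\alpha,\ \bar a - \bar\alpha)\,(N \otimes H^*(V))} \, .
\]
Define $S$-modules $\cE(N)$ and $\cC(N)$ by the exact sequence
\begin{equation}
\label{eqn:four}
0 \rightarrow \cE(N) \rightarrow N \otimes H^*(V) \rightarrow
\bigoplus_{a,\alpha} N_{a,\alpha} \rightarrow \cC(N) \rightarrow 0 \, .
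\end{equation}
\end{defn}

\noindent
Extend $a = a_1$ to a basis $a_1,\ldots,a_n$ of $H^1(V)$ and put
$x_i = \bar a_i$. The substitution $a_1 \mapsto \alpha$,
$x_1 \mapsto \bar\alpha$ identifies $N_{a,\alpha}$ with
$N \otimes H^*(\ker a)$. So $N_{a,\alpha}$ is an exact functor of~$N$, and a
short exact sequence $0 \rightarrow N_1 \rightarrow N_2 \rightarrow N_3
\rightarrow 0$ gives rise to an exact sequence
\begin{equation}
\label{eqn:snake}
0 \rightarrow \cE(N_1) \rightarrow \cE(N_2) \rightarrow \cE(N_3)
\rightarrow \cC(N_1) \, .
\end{equation}
For the trivial module we have $\cE(\f) = \Ess(V)$.

\begin{lemma}
\label{lemma:product}
Regard $\Ess(H)$ as a module over $H^*(H/\Phi(H))$. Then
$\Ess(H \times V) = \cE(\Ess(H))$.
\end{lemma}

\begin{proof}
The classes which vanish on all maximal subgroups containing~$V$ form the ideal
$\Ess(H) \otimes H^*(V)$. Every other maximal subgroup is of the form
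$\ker(a-\alpha)$ with $a \neq 0$. Choose $v \in V$ with $a_1(v)=1$ and
$a_i(v) = 0$ for $i>1$. Then $(h,u) \mapsto (h,u+\alpha(h)v)$ is an isomorphism
from $H \times \ker a$ to this subgroup, and it turns the restriction map into
the substitution described above.
\end{proof}

\noindent
Let $Z$ be the largest central elementary abelian subgroup of~$H$, and $d$ its
rank, so that $z = d+n$. Choose homogeneous classes
$\zeta_1,\ldots,\zeta_d \in H^*(H)$ which restrict to a system of parameters
for $H^*(Z)$. Let $\mu \colon H \times Z \rightarrow H$ be the multiplication.
The next lemma is the argument of Broto and Henn~\cite{BH}, in the form used
in~\cite[\S2]{Green}.

\begin{lemma}
\label{lemma:comodule}
Let $N$ be a graded $H^*(H)$-module which is bounded below. Suppose that $N$ is
an $H^*(Z)$-comodule whose structure map~$\psi$ satisfies
$\psi(hu) = \mu^*(h)\psi(u)$ for $h \in H^*(H)$ and $u \in N$.
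Then $N$ is free over $\f[\zeta_1,\ldots,\zeta_d]$.
\end{lemma}

\begin{proof}
Let $H^*(H)$ act on $N \otimes H^*(Z)$ via~$\mu^*$. The counit splits~$\psi$,
so $N$ is a direct summand of this module. The submodules
$N^{\geq i} \otimes H^*(Z)$ form a filtration which is finite in each degree.
Its quotients are sums of copies of $H^*(Z)$, on which $H^*(H)$ acts by
restriction. These are free over $\f[\zeta_1,\ldots,\zeta_d]$. Hence so are
$N \otimes H^*(Z)$ and its summand~$N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Since $H$ has no direct factor of order~$p$, we have $Z \leq \Phi(H)$. So $Z$
lies in every maximal subgroup of~$H$ and of~$G$, and restriction to any of
these subgroups is a map of $H^*(Z)$-comodules. Therefore $N = \Ess(H)$ is a
comodule, and so is each term of~\eqref{eqn:four}. By
Lemma~\ref{lemma:comodule}, both $N$ and $\cC(N)$ are free over
$\f[\zeta_1,\ldots,\zeta_d]$, and $N$ has finite rank by~\cite[\S1]{Green}.

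All terms of~\eqref{eqn:four} are thus finitely generated over
$A = S[\zeta_1,\ldots,\zeta_d]$, and we may compute depth over~$A$. The module
$N \otimes H^*(V)$ is free, so it has depth $d+n$. This settles the case $n=0$,
and we assume that $n \geq 1$. Each $N_{a,\alpha}$ is free over
$\f[\zeta_1,\ldots,\zeta_d,x_2,\ldots,x_n]$ and so has depth $d+n-1$.
Finally $\depth \cC(N) \geq d$. Let $B$ be the image of the middle map
in~\eqref{eqn:four}. Two applications of the depth lemma give
\[
\depth B \geq \min(d+n-1,\, d+1) \, , \qquad
\depth \cE(N) \geq \min(d+n,\, d+2) \, .
\]
By Lemma~\ref{lemma:product} this is the assertion.
\end{proof}

\begin{lemma}
\label{lemma:criterion}
Suppose that $n \geq 3$, and that some nonzero element of $\cC(\Ess(H))$ is
annihilated by a power of~$S_+$. Then $\Ess(G) \neq 0$ and
$\depth \Ess(G) = z-n+2$.
\end{lemma}

\begin{proof}
We keep the notation of the last proof. The given element generates a
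submodule of dimension at most~$d$. So $\cC(N)$ has an associated prime of
dimension at most~$d$, and $\depth \cC(N) = d$. The two middle terms
of~\eqref{eqn:four} have depth at least $d+2$. It follows that
$\depth B = d+1$, and then that $\cE(N)$ is nonzero of depth $d+2$.
\end{proof}

\section{The Dickson invariants}
\label{section:Dickson}
\noindent
Fix $n \geq 3$. The Dickson invariants $c_0,\ldots,c_{n-1} \in S$ are given, up
to sign, by
\begin{equation}
\label{eqn:Dickson}
\prod_{0 \neq x \in S^1} (X-x) = \sum_{k=0}^n c_k X^{p^k-1} \, , \qquad c_n=1
\, ;
\end{equation}
see~\cite{Wilkerson}. The ideal $(c_0,\ldots,c_{n-1})$ contains $x^{p^n}$ for
every $x \in S^1$, and hence it contains a power of~$S_+$. In this section we
construct modules $M \subseteq M'$ with $M'/M \cong \f$, such that the image of
$\cE(M')$ in $\Ess(V)$ contains $c_0L,\ldots,c_{n-1}L$ but not~$L$.

\begin{notn}
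Set $\delta = \eps(p^{n-1}-1)$ and $r = \delta+1$, and choose a power $j>r$
of~$p$. Let $q = j-1$ if $p=2$, and $q=j$ if $p$ is odd. Set $e = 1+\eps q$.
Let $E = (\Z/p)^r$, with coordinate functions
$\alpha_1,\ldots,\alpha_r \in H^1(E)$.

Let $\tau \in H^1(\Z/p)$ be the identity map and $t = \bar\tau$. Let
$w_i \in H_i(\Z/p)$ be dual to the monomial in $\tau$ and~$t$ of degree~$i$, so
that $t w_i = w_{i-\eps}$. Here $w_i=0$ for $i<0$. For a vector
$v \in \{0,1\}^r$ let $\abs{v}$ be the number of its nonzero entries, and let
$\iota_v \colon \Z/p \rightarrow E$ send $1$ to~$v$. Define
\[
m_i = \sum_{0 \neq v \in \{0,1\}^r} (-1)^{\abs{v}} \iota_{v*}(w_i)
\in H_i(E) \, .
\]
\end{notn}

\noindent
For a nonempty subset $J \subseteq \{1,\ldots,r\}$ write $i(J)$ for its least
element, and put
\[
g = \sum_{J \neq \emptyset} (-1)^{\abs{J}+1} \alpha_{i(J)}\,
\bar\alpha_{i(J)}^{\,q-\abs{J}+1} \prod_{i \in J - \{i(J)\}} \bar\alpha_i
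\ \in H^e(E) \, .
\]
As $q \geq r$, each term is a multiple of some $\alpha_i \bar\alpha_i$.
By inclusion and exclusion,
\begin{equation}
\label{eqn:g}
\iota_v^*(g) = \tau t^q \quad \text{for all $0 \neq v \in \{0,1\}^r$,}
\qquad \text{and so} \qquad m_e(g) = -1 \, .
\end{equation}

\begin{defn}
Let $I \subseteq H^*(E)$ be the ideal generated by $H^{>e+\delta}(E)$ and by
the classes $\theta(g)$, for $\theta$ in the Steenrod algebra~$\Ste$. Set
\[
M = I^\perp \, , \qquad M' = M \oplus \f m_e \, .
\]
\end{defn}

\noindent
Since $\delta + 2 \leq j \leq e$, the ideal~$I$ satisfies the hypotheses of
Theorem~\ref{thm:realize}. The sum defining $M'$ is direct
by~\eqref{eqn:g}. As $M$ contains $H_{<e}(E)$, we see that $M'$ is a submodule
of $H_*(E)$ with $M'/M \cong \f$. Let
\[
\phi \colon \cE(M') \rightarrow \cE(\f) = \Ess(V)
\]
be the induced map, which takes the coefficient of~$m_e$ modulo~$M$.

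\begin{lemma}
\label{lemma:mi}
Suppose that $e < i \leq e+\delta$ and that $\eps$ divides $i-e$. Then
$m_i \in M$.
\end{lemma}

\begin{proof}
We must show that $m_i$ vanishes on $h\,\theta(g)$, where $h \in H^*(E)$ and
$\theta \in \Ste$ are homogeneous and their degrees add up to $i-e$. For
$v \neq 0$ we have $\iota_v^*(h\,\theta(g)) = \iota_v^*(h)\,\theta(\tau t^q)$.

Suppose that $h$ has positive degree. Then $\iota_v^*(h)$ is $h(v)$ times a
fixed monomial, where $h(v)$ is a polynomial in the entries of~$v$ which has no
constant term and has degree at most $\delta < r$. The sum of
$(-1)^{\abs{v}}h(v)$ over $\{0,1\}^r$ is zero for any such polynomial, and
$v=0$ contributes nothing.

Otherwise $\theta$ has degree $i-e$, and we claim that
$\theta(\tau t^q)=0$. Because $j$ is a power of~$p$, every operation of
positive degree less than~$j$ kills~$t^j$. For $p=2$ this proves the claim, as
$\tau t^q = t^j$. For odd~$p$ it shows that
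$\theta(\tau t^j) = \theta(\tau)t^j$. But $\Ste\tau$ is spanned by $\tau$ and
powers of~$t$, whereas $\theta(\tau)$ has odd degree greater than one.
\end{proof}

\begin{lemma}
\label{lemma:inImage}
The image of~$\phi$ contains $c_kL$ for $0 \leq k \leq n-1$.
\end{lemma}

\begin{proof}
Set $i = e+\eps(p^k-1)$, so that $i \leq e+\delta$. By~\eqref{eqn:Dickson}, the
element
\[
F = \sum_{l=0}^n m_{i-\eps(p^l-1)} \otimes c_l L \ \in H_*(E) \otimes S
\]
is the alternating sum of the images under the maps $\iota_{v*} \otimes 1$ of
\[
L \prod_{0 \neq x \in S^1} (t-x) \cdot w_i \ \in H_*(\Z/p) \otimes S \, .
\]
Given $a$, $\alpha$ and~$v$, we have $\iota_v^*(\bar\alpha) = \lambda t$ for
some $\lambda \in \f$. Now $\bar a - \lambda t$ divides~$L$ if $\lambda=0$, and
it divides $\prod (t-x)$ otherwise. So $F$ is a multiple of
$\bar a - \bar\alpha$ for all $a$ and~$\alpha$, which means that
$F \in \cE(H_*(E))$.

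The homology class in the term $l=k$ of~$F$ is~$m_e$. The others lie in~$M$,
by Lemma~\ref{lemma:mi} if $l<k$ and for degree reasons if $l>k$. Hence $F$
lies in $M' \otimes S$. By~\eqref{eqn:snake} it lies in $\cE(M')$, and
$\phi(F) = c_kL$.
\end{proof}

\begin{lemma}
\label{lemma:notInImage}
The image of~$\phi$ does not contain~$L$.
\end{lemma}

\begin{proof}
Suppose that $\phi(F)=L$. We may assume that $F$ is homogeneous, where
$H_i(E)$ is placed in degree~$-i$. For odd~$p$, let $F_0 \in M' \otimes S$ be
obtained from~$F$ by setting $H^1(V)$ equal to zero. For $p=2$ let $F_0=F$.
Then
\begin{equation}
\label{eqn:F0}
F_0 \in (\alpha,\ \bar a-\bar\alpha)(M' \otimes S) \quad \text{($p$ odd),}
\qquad
F_0 \in (\bar a-\bar\alpha)(M' \otimes S) \quad (p=2)
\end{equation}
for all $a \neq 0$ and all~$\alpha$. The case $\alpha=0$ shows that $F_0$ is
divisible by every nonzero linear form, so $F_0 = Lf$. Since $M'$ is zero above
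homological degree $e+\delta$, we have
\[
f = \sum_{i=0}^{p^{n-1}-1} f_i \, , \qquad
f_i \in M'_{e+\eps i} \otimes S^i \, , \qquad f_0 \in m_e + M \, .
\]

Fix $\alpha$, and set $\eta_\alpha = \alpha\bar\alpha$ for odd~$p$ and
$\eta_\alpha = \alpha$ for $p=2$. Given $a \neq 0$, choose coordinates with
$x_1 = \bar a$ and make the substitution $x_1 \mapsto \bar\alpha$.
By~\eqref{eqn:F0} this kills $\alpha F_0$ if $p$ is odd, and $F_0$ if $p=2$.
It turns $L$ into $\bar\alpha$ times a product of factors
$x'+\lambda\bar\alpha$, where $x'$ is a nonzero linear form in
$x_2,\ldots,x_n$. Each of these factors acts injectively on
$M' \otimes \f[x_2,\ldots,x_n]$. So the substitution kills $\eta_\alpha f$.

If $\eta_\alpha f$ were nonzero, its component of highest polynomial degree
would therefore be divisible by~$\bar a$. As this holds for every~$a$, that
component would be divisible by~$L$. This is impossible, for $L$ has polynomial
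degree greater than $p^{n-1}-1$. Hence $\eta_\alpha f_0 = 0$ for all~$\alpha$.
But $g$ lies in the ideal generated by the $\eta_\alpha$, and
$f_0(g) = m_e(g) \neq 0$. This is a contradiction.
\end{proof}

\section{Unitriangular groups}
\label{section:nilpotent}
\noindent
The aim of this section is Proposition~\ref{prop:KT}, a statement in the spirit
of the Kan--Thurston theorem~\cite{KT} in which the groups are nilpotent.
We call a space or a group \emph{acyclic} if it has the mod-$p$ homology of a
point.

\begin{notn}
Set $\I = \Q \cap [0,1]$ and $\I' = \I - \{1\}$. For $T \subseteq \I$ let
$U(T)$ be the group of upper unitriangular integer matrices, indexed by~$T$,
with finitely many nonzero entries off the diagonal. For an abelian group~$A$
it acts on the group $A[T]$ of finitely supported column vectors. If
$0 \in T$, we identify $A$ with the subgroup $A[\{0\}]$, which is fixed
by~$U(T)$. Set $G_A(T) = A[T] \rtimes U(T)$ and $G_A = G_A(\I')$.
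Note that $U(\I) \cong G_{\Z}$.
\end{notn}

\noindent
Groups of this kind go back to McLain. Their acyclicity is known; see
Berrick~\cite{Berrick}, and de la Harpe and McDuff~\cite{HM} for the doubling
method. We include a proof of the version that we need.

\begin{lemma}
\label{lemma:acyclic}
For every abelian group~$A$, the group $G_A$ is acyclic. For every $m \geq 1$,
so is the homotopy orbit space of the natural action of $U(\I')$ on the
Eilenberg--Mac\,Lane space $K(A[\I'],m)$.
\end{lemma}

\begin{proof}
The lexicographically ordered set $\I' \times \{0,1\}$ is countable, so it has
an order embedding in~$\I'$ which sends $(0,0)$ to~$0$. This yields two order
embeddings $\varphi_0,\varphi_1$ of $\I'$ in itself, with disjoint images and
with $\varphi_0(t)<\varphi_1(t)$ for all~$t$. They induce endomorphisms
of~$G_A$ with commuting images, which we denote by the same letters. On each
finite set $\varphi_0$ agrees with an order automorphism of~$\I'$. So
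$\varphi_{0*}$ is injective on $H_*(G_A)$.

Let $i \geq 1$, and assume that $H_l(G_A)=0$ for $0<l<i$ and all~$A$. Let
$T \subseteq \I'$ be finite and $u \in H_i(G_A(T))$. Write
$\iota \colon G_A(T) \rightarrow G_A$ for the inclusion, and
$\rho \colon G_A(T) \rightarrow U(T) \subseteq G_A$ for the projection.
Consider the matrix with entries~$1$ on the diagonal and in the positions
$(\varphi_0(t),\varphi_1(t))$ for $t \in T$, and zeros elsewhere. It commutes
with the diagonal copy of $U(T)$, and it sends the vector $\varphi_1(w)$ to
$\varphi_0(w)+\varphi_1(w)$ for $w \in A[T]$. So it conjugates the homomorphism
$\varphi_0\rho \cdot \varphi_1\iota$ to
$\varphi_0\iota \cdot \varphi_1\iota$. The K\"unneth theorem for
$G_A \times G_A$ and the inductive hypothesis give
\[
\varphi_{0*}\rho_*u + \varphi_{1*}\iota_*u
= \varphi_{0*}\iota_*u + \varphi_{1*}\iota_*u \, ,
\]
whence $\iota_*u = \rho_*u$.

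We deduce that $\iota_*u=0$ by induction on~$\abs{T}$, for all~$A$ at once. If
$\abs{T} \leq 1$ then $U(T)$ is trivial. Otherwise $\rho$ factors through the
inclusion of $U(T)$ in $U(\I \cap [0,\max T])$. After rescaling, this is an
inclusion $G_{\Z}(T') \subseteq G_{\Z}$ with $\abs{T'} = \abs{T}-1$, and so it
is zero on~$H_i$. Thus $H_i(G_A)=0$.

For the second part, let $A_\bullet$ be a simplicial abelian group of type
$K(A,m-1)$. The space in question is the classifying space of the simplicial
group $G_{A_\bullet}$, which is acyclic in each simplicial degree.
\end{proof}

\noindent
By a \emph{$\mathcal{T}$-group} we mean a finitely generated torsion-free
nilpotent group. A \emph{unipotent lattice} for such a group is a free abelian
group of finite rank on which it acts unipotently. Equivalently, there is a
basis in which the action is unitriangular. The first part of the next lemma is
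due to Hall~\cite{Hall}, and the second follows from his construction.

\begin{lemma}
\label{lemma:Hall}
Let $\Gamma$ be a $\mathcal{T}$-group.
\begin{enumerate}
\item
$\Gamma$ embeds in $U(T)$ for some finite set~$T$.
\item
Let $N$ be a unipotent lattice and $\kappa \in H^e(\Gamma,N)$ with $e \geq 1$.
Then there is a unipotent lattice $N_0 \supseteq N$ such that $N_0/N$ is
torsion-free and $\kappa$ maps to zero in $H^e(\Gamma,N_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_1,\ldots,y_h \colon \Gamma \rightarrow \Z$ be Mal'cev coordinates, the
last of which belongs to a central element~$\gamma_h$. By~\cite{Hall}, the
difference $y_i(\gamma\gamma')-y_i(\gamma)-y_i(\gamma')$ is a rational
polynomial in the first $i-1$ coordinates of $\gamma$ and~$\gamma'$. So
$\Gamma$ acts by right translation on the ring $\Int(\Gamma)$ of integer-valued
polynomials in the~$y_i$. If we give the $y_i$ sufficiently rapidly increasing
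weights, then each $\gamma-1$ lowers the weighted degree. Hence the polynomials
of weighted degree at most~$l$ form a unipotent lattice $\Int_l$. It is
faithful for large~$l$, which proves the first part.

The operator $\gamma_h-1$ is surjective on $\Int(\Gamma)$, with kernel
$\Int(\Gamma/\langle\gamma_h\rangle)$. By induction on~$h$ it follows that
$H^e(\Gamma,\Int(\Gamma))=0$ for $e \geq 1$. Filtering~$N$, we obtain the same
for $N \otimes \Int(\Gamma)$. The cohomology of~$\Gamma$ commutes with direct
limits, so we may take $N_0 = N \otimes \Int_l$ for large~$l$.
\end{proof}

\begin{defn}
For a group~$\Gamma$, a $\Gamma$-module~$N$ and a class
$\kappa \in H^e(\Gamma,N)$ with $e \geq 2$, let
$Y(\kappa) \rightarrow B\Gamma$ be the fibration with fibre $K(N,e-1)$ and
twisted $k$-invariant~$\kappa$. Thus $\kappa$ pulls back to zero on
$Y(\kappa)$.
\end{defn}

\begin{proposition}
\label{prop:KT}
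Let $\Gamma$ be a $\mathcal{T}$-group, and let $N$ be a unipotent lattice or
the trivial module~$\f$. Let $\kappa \in H^e(\Gamma,N)$ with $e \geq 2$. For
every~$s$ there are a $\mathcal{T}$-group~$\Delta$ and a map
$B\Delta \rightarrow Y(\kappa)$ which is surjective on mod-$p$ homology in
degrees at most~$s$.
\end{proposition}

\begin{proof}
If $N$ is a lattice and $e=2$, then $Y(\kappa)$ is the classifying space of an
extension of $\Gamma$ by~$N$, and this extension is a $\mathcal{T}$-group. We
reduce the other cases to this one. In what follows $T$ is a subset of~$\I'$
containing~$0$.

(a) Suppose that $N$ is a lattice and $e \geq 3$. Choose $N_0$ as in
Lemma~\ref{lemma:Hall}, and define the $(\Gamma \times U(T))$-module $N(T)$ by
the exact sequence
\[
0 \rightarrow N \rightarrow N_0[T] \rightarrow N(T) \rightarrow 0 \, .
\]
Then $\kappa$ is the image under the connecting map of a class
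$\kappa_0 \in H^{e-1}(\Gamma,N(\{0\}))$. Set $m=e-2$.

(b) Suppose that $N = \f$. Use Lemma~\ref{lemma:Hall} to choose
$N_0 \supseteq \Z$ in which the integral Bockstein of~$\kappa$ dies. Set
$N(T) = N_0[T] + p^{-1}\Z$ inside $\Q \otimes N_0[T]$. There is an exact
sequence
\[
0 \rightarrow N_0[T] \rightarrow N(T) \rightarrow \f \rightarrow 0 \, ,
\]
and $\kappa$ is the image of a class $\kappa_0 \in H^e(\Gamma,N(\{0\}))$.
Set $m=e-1$.

In both cases $m \geq 1$, and $N(T)$ is a unipotent lattice if $T$ is finite.
Let $\kappa_T$ be the image of~$\kappa_0$ in the cohomology of
$\Gamma \times U(T)$ with coefficients in $N(T)$. The exact sequences give maps
\[
Y(\kappa_T) \rightarrow Y(\kappa) \times BU(T)
\]
with homotopy fibre $K(N_0[T],m)$. If we fix a cocycle for~$\kappa_0$, then
these maps are natural in~$T$.

Take $T=\I'$. The homotopy fibre of $Y(\kappa_{\I'}) \rightarrow Y(\kappa)$ is
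a fibration over $BU(\I')$ with fibre $K(N_0[\I'],m)$, and $U(\I')$ acts on
$N_0[\I']$ in the natural way. This fibration has a section, because the
inclusion $N(\{0\}) \subseteq N(\I')$ induces a map
$Y(\kappa_0) \times BU(\I') \rightarrow Y(\kappa_{\I'})$ over
$Y(\kappa) \times BU(\I')$. Its total space is therefore the homotopy orbit
space of Lemma~\ref{lemma:acyclic}, and is acyclic. So
$Y(\kappa_{\I'}) \rightarrow Y(\kappa)$ is a mod-$p$ homology isomorphism.

The homology of $Y(\kappa)$ is finite in each degree, and that of
$Y(\kappa_{\I'})$ is the direct limit over finite~$T$ of that of
$Y(\kappa_T)$. So for some finite~$T$ the map
$Y(\kappa_T) \rightarrow Y(\kappa)$ is surjective on homology in degrees at
most~$s$. We may now replace $(\Gamma,\kappa)$ by
$(\Gamma \times U(T),\kappa_T)$. Step~(b) replaces $\f$ by a lattice, and
step~(a) lowers~$e$.
\end{proof}

\section{Transfer classes and Poincar\'e duality}
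\label{section:transfer}
\noindent
Let $\Pi$ be a discrete group or a pro-$p$ group. In the second case cohomology
is continuous cohomology, and $H_i(\Pi)$ means the dual of $H^i(\Pi)$. Let
$\Tr(\Pi) \subseteq H^*(\Pi)$ be the ideal spanned by the transfers from the
subgroups $\ker\alpha$, for $0 \neq \alpha \in H^1(\Pi)$. We say that a class
$u \in H_*(\Pi)$ is \emph{divisible at~$\alpha$} if it lies in
$\alpha H_*(\Pi) + \beta(\alpha)H_*(\Pi)$. If $u$ is divisible at the pullback
of~$\alpha$ along a homomorphism, then the image of~$u$ is divisible
at~$\alpha$.

\begin{lemma}
\label{lemma:divisible}
\begin{enumerate}
\item
\label{enum:kills}
If $u$ is divisible at every nonzero $\alpha \in H^1(\Pi)$, then $u$ vanishes
on $\Tr(\Pi)$.
\item
\label{enum:commute}
Let $\Pi$ be discrete, and let $u$ come from a subgroup
$\Delta \leq \ker\alpha$. If $\Delta$ is centralized by an element~$\gamma$
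with $\alpha(\gamma) \neq 0$, then $u$ is divisible at~$\alpha$.
\item
\label{enum:lifts}
If $\alpha$ lifts to a homomorphism $\Pi \rightarrow \Z/p^2$, then
$\beta(\alpha)=0$ and $\alpha \in \Tr(\Pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes $\alpha$ and $\beta(\alpha)$ restrict to zero on $\ker\alpha$, so
they annihilate all transfers from this subgroup. This gives the first part.
For the second, use the homomorphism $\Delta \times \Z \rightarrow \Pi$ defined
by~$\gamma$. The cap product of~$\alpha$ with the image of $u \times [S^1]$ is
$\pm\alpha(\gamma)u$. For the third, we may assume that $\alpha \neq 0$. On
$\ker\alpha$ the lift takes values in $p\Z/p^2\Z \cong \f$. The transfer of the
resulting class is~$\alpha$, since restriction followed by transfer is
multiplication by~$p$ on $H^1(\Pi,\Z/p^2)$.
\end{proof}

\noindent
We shall use two standard facts about pro-$p$ completion; see~\cite{BK}
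and~\cite[Ch.~I]{Serre:Galois}. If a finitely generated group is nilpotent or
free, then it has the same cohomology as its completion, with coefficients in
any finite $\f$-module on which it acts unipotently. And in a finitely
generated nilpotent group, the completion of a subgroup is its closure in the
completion of the whole group.

\begin{proposition}
\label{prop:P}
Let $E$ and $I$ be as in Theorem~\ref{thm:realize}, and set $M=I^\perp$. There
are a torsion-free $p$-adic analytic pro-$p$ group~$P$ and a surjection
$\pi \colon P \rightarrow E$ with the following properties.
\begin{enumerate}
\item
$H^1(P) = \pi^*H^1(E) \oplus W$, where each element of~$W$ lifts to~$\Z_p$.
\item
$\pi^*I \subseteq \Tr(P)$.
\item
There is an $H^*(E)$-linear map $\sigma \colon M \rightarrow H_*(P)$ such that
$\pi_*\sigma$ is the inclusion of~$M$ in $H_*(E)$, and every class in
$\sigma(M)$ vanishes on $\Tr(P)$.
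\end{enumerate}
\end{proposition}

\begin{proof}
Write $E = (\Z/p)^r$ and $s=2e-2$, so that $M \subseteq H_{\leq s}(E)$. Let
$\mathcal{K}$ be a finite set of homogeneous generators for the ideal~$I$.

For $\{0,1\} \subseteq T \subseteq \I$, enlarge $U(T)$ to a group
$\tilde U(T)$ by allowing the corner entry, in position $(0,1)$, to lie in
$p^{-1}\Z$. The corner is central, and $\tilde U(T)/U(T) \cong \Z/p$. Set
\[
\Gamma(T) = \tilde U(T)^r \times U(T) \, ,
\]
and let $\pi \colon \Gamma(T) \rightarrow E$ be the surjection with kernel
$U(T)^{r+1}$. For finite~$T$ this is a $\mathcal{T}$-group. For $T=\I$ the
kernel of~$\pi$ is acyclic by Lemma~\ref{lemma:acyclic}, so that
$H_*(\Gamma(\I)) \cong H_*(E)$.

\emph{Step 1: For each $\kappa \in \mathcal{K}$ there are a finite set
$T_\kappa$ and a subgroup $\Delta_\kappa \leq \Gamma(T_\kappa)$ such that
$\pi^*\kappa$ vanishes on~$\Delta_\kappa$ and
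$M \subseteq \pi_*H_*(\Delta_\kappa)$.}

Let $e' \geq e$ be the degree of~$\kappa$, and consider the Serre spectral
sequence of $Y(\kappa) \rightarrow BE$. In degrees less than $2e'-2$, the
reduced cohomology of the fibre $K(\f,e'-1)$ is spanned by Steenrod operations
on the fundamental class. These classes transgress to the corresponding
operations on~$\kappa$, up to sign. So in degrees at most~$s$ the kernel of
$H^*(E) \rightarrow H^*(Y(\kappa))$ lies in the ideal generated by
$\Ste\kappa$, and hence in~$I$. Dually, $M$ lies in the image of
$H_*(Y(\kappa))$.

The pullback of $Y(\kappa)$ to $B\Gamma(\I)$ maps to $Y(\kappa)$ with acyclic
fibre. So for some finite~$T$ the pullback to $B\Gamma(T)$ maps onto
$H_{\leq s}(Y(\kappa))$. Proposition~\ref{prop:KT} now provides a
$\mathcal{T}$-group $\Delta_\kappa$ and a homomorphism
$\Delta_\kappa \rightarrow \Gamma(T)$ with the two properties required. These
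properties only involve the composite with~$\pi$. By Lemma~\ref{lemma:Hall} we
may enlarge~$T$ and replace the last component of the homomorphism by an
embedding in $U(T)$.

\emph{Step 2: Construction of~$\sigma$ for a nilpotent group.}

Choose finite sets $T_1,T_2$ with $T_1 \cap T_2 = \{0,1\}$ such that both
$\Gamma(T_1)$ and $\Gamma(T_2)$ map onto $H_{\leq s+2}(E)$. This is possible,
for we may take $T_2$ to be the image of~$T_1$ under a suitable order
automorphism of~$\I$. Let $T_0$ be the union of $T_1$, $T_2$ and
the~$T_\kappa$. Choose a finite set $T \supseteq T_0$ so large that no two
points of~$T_0$ are adjacent in~$T$, and that the kernel of
$H_{\leq s+2}(\Gamma(T_0)) \rightarrow H_*(E)$ maps to zero in
$H_*(\Gamma(T))$. Set $\Gamma = \Gamma(T)$.

The image of $H_{\leq s+2}(\Gamma(T_0))$ in $H_*(\Gamma)$ is an
$H^*(E)$-submodule, and $\pi_*$ maps it isomorphically to $H_{\leq s+2}(E)$.
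Let $\sigma$ be the inverse of this isomorphism. Then each class in
$\sigma(M)$ comes from $\Gamma(T_1)$, from $\Gamma(T_2)$, and from every one of
the~$\Delta_\kappa$.

As $\abs{T} \geq 3$, the integral corner matrices are commutators in $U(T)$.
Hence $H^1(\Gamma) = \pi^*H^1(E) \oplus W_0$, where $W_0$ is spanned by the
matrix entries $(t,t')$ of the $r+1$ factors, with $t<t'$ adjacent in~$T$.
These classes lift to~$\Z$, and they vanish on $\Gamma(T_0)$.

We claim that each $u \in \sigma(M)$ is divisible at every nonzero
$\alpha \in H^1(\Gamma)$. Write $\alpha = \pi^*\alpha_0+\alpha_1$ with
$\alpha_1 \in W_0$. If $\alpha_0 \neq 0$, then $\beta(\alpha_0)$ is a non-zero
divisor in $H^*(E)$, and so it maps $H_{i+2}(E)$ onto $H_i(E)$ for every~$i$.
Since $\beta(\alpha) = \pi^*\beta(\alpha_0)$ and $\sigma$ is linear, we have
$u \in \beta(\alpha)H_*(\Gamma)$.
If $\alpha_0=0$, then $\alpha$ is nonzero on an elementary matrix~$\gamma$ in
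one of the factors, whose position $(t,t')$ is an adjacent pair. At most one of
$t,t'$ lies in~$T_0$. So for $i=1$ or $i=2$, neither lies in
$T_i-\{0,1\}$. Then $\gamma$ centralizes $\Gamma(T_i)$, and
Lemma~\ref{lemma:divisible}(\ref{enum:commute}) applies.

\emph{Step 3: Making the elements of~$\mathcal{K}$ into transfers.}

The class $\pi^*\kappa$ vanishes on the closure of $\Delta_\kappa$ in the
pro-$p$ completion $\hat\Gamma$. By continuity it vanishes on an open subgroup
containing this closure. Let $D_\kappa$ be the intersection of that open
subgroup with~$\Gamma$. Let $X$ be the disjoint union of the finite
$\Gamma$-sets $\Gamma/D_\kappa$, let $F$ be the free group on~$X$, and set
\[
\Pi = F \rtimes \Gamma \, .
\]
Extend $\pi$ to~$\Pi$ by $\pi(F)=0$, and compose $\sigma$ with
$H_*(\Gamma) \rightarrow H_*(\Pi)$. Let $\omega_\kappa \colon \Pi \rightarrow
\Z$ be the homomorphism which is $1$ on the generators in $\Gamma/D_\kappa$,
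and is zero on the other generators and on~$\Gamma$. Then
$H^1(\Pi) = \pi^*H^1(E) \oplus W$, where $W$ is spanned by $W_0$ and the
reductions of the~$\omega_\kappa$.

Each $u \in \sigma(M)$ is divisible at every nonzero $\alpha \in H^1(\Pi)$.
If $\alpha$ is nonzero on~$\Gamma$, this follows from Step~2. If not, then
$\alpha$ is nonzero on one of the generators $1 \cdot D_\kappa \in X$. This
generator centralizes~$\Delta_\kappa$, and $u$ comes from~$\Delta_\kappa$. So
Lemma~\ref{lemma:divisible}(\ref{enum:commute}) applies again.

Next we show that $\pi^*\kappa \in \Tr(\Pi)$. A model for $B\Pi$ is the
homotopy orbit space of~$\Gamma$ acting on a bouquet of circles indexed by~$X$.
The midpoints of the circles indexed by $\Gamma/D_\kappa$ define a subspace
$\Sigma \simeq BD_\kappa$, with a product neighbourhood~$\Omega$. The class
$\pi^*\kappa$ vanishes on~$\Omega$, so it comes from
\[
H^*(B\Pi,\Omega) \cong H^*(B\Pi-\Sigma,\ \Omega-\Sigma) \, .
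\]
The $p$-fold covering defined by $\omega_\kappa$ is trivial over
$B\Pi-\Sigma$. So its transfer maps onto this relative group. Hence
$\pi^*\kappa$ is a transfer from the kernel of $\omega_\kappa \bmod p$.
Equivalently, it is in the image of the augmentation map
\begin{equation}
\label{eqn:aug}
H^*(\Pi,\f[\Z/p]) \rightarrow H^*(\Pi) \, ,
\end{equation}
where $\Pi$ acts on the group algebra via~$\omega_\kappa$.

\emph{Step 4: Passing to an analytic quotient.}

Since $\Gamma$ acts on~$X$ through a finite $p$-group, the pro-$p$ completion
of~$\Pi$ is $\hat\Pi = \hat F \rtimes \hat\Gamma$. Comparing the spectral
sequences of the two extensions, we see that $\Pi$ and $\hat\Pi$ have the same
cohomology with either of the coefficient modules in~\eqref{eqn:aug}. Now
$\hat\Pi$ is the inverse limit of the groups
\[
P_c = (\hat F/\hat F_c) \rtimes \hat\Gamma \qquad (c \geq 2) \, ,
\]
where $\hat F_c$ is the closed lower central series. Each $P_c$ is
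torsion-free and $p$-adic analytic, because $\hat F/\hat F_c$ and $\hat\Gamma$
are completions of $\mathcal{T}$-groups. Moreover $H^1(P_c)=H^1(\Pi)$, and the
classes in~$W$ lift to $\Z_p$ on~$P_c$. By continuity of cohomology we may
choose~$c$ such that $\pi^*\kappa \in \Tr(P_c)$ for all
$\kappa \in \mathcal{K}$.

Set $P=P_c$, and compose $\sigma$ with $H_*(\Pi) \rightarrow H_*(P)$. The first
two properties hold. The classes in $\sigma(M)$ are still divisible at every
nonzero element of $H^1(P)$, so the third property follows from
Lemma~\ref{lemma:divisible}(\ref{enum:kills}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Take $P$ as in Proposition~\ref{prop:P}. Then $P/\Phi(P) = E \times E'$, with
$H^1(E')=W$. Set $R = H^*(E \times E')$, and let
$\Tr(P)^\perp \subseteq H_*(P)$ be the annihilator of $\Tr(P)$. By
Lemma~\ref{lemma:divisible}(\ref{enum:lifts}), both $W$ and $\beta(W)$ act as
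zero on $\Tr(P)^\perp$. So the proposition gives $R$-linear maps
\[
I^\perp \stackrel{\sigma}{\longrightarrow} \Tr(P)^\perp
\stackrel{\pi_*}{\longrightarrow} I^\perp
\]
whose composite is the identity.

By theorems of Lazard~\cite{Lazard} and Serre~\cite{Serre:dim}, a torsion-free
$p$-adic analytic pro-$p$ group is a Poincar\'e group. That is, its mod-$p$
cohomology is a finite-dimensional Poincar\'e duality algebra, with top degree
equal to the dimension of the group. The same holds for each open
subgroup~$K$, and transfer from~$K$ is an isomorphism in the top
degree~\cite[I.4.5]{Serre:Galois}. So a homogeneous class $y \in H^*(P)$
restricts to zero on~$K$ if and only if its product with every transfer
from~$K$ of complementary degree is zero. Let $\Ess(P)$ be the ideal of classes
which vanish on all maximal open subgroups. We have shown that cap product with
the fundamental class identifies $\Ess(P)$ with $\Tr(P)^\perp$. Hence a shift
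of $I^\perp$ is a direct summand of the $R$-module $\Ess(P)$.

It remains to pass to a finite quotient $H=P/O$, where $O$ is an open normal
subgroup contained in $\Phi(P)$. We have $H/\Phi(H) = E \times E'$, and
$H^*(P)$ is the direct limit of the $H^*(P/O)$. Choose $O_0$ such that
$H^*(P/O_0) \rightarrow H^*(P)$ is surjective. The kernel is a finitely
generated ideal, so it maps to zero in $H^*(P/O)$ for all small
enough~$O$. This gives $R$-linear maps
$\lambda \colon H^*(P) \rightarrow H^*(P/O)$, compatible as $O$ shrinks, which
are right inverse to inflation.

For $y \in \Ess(P)$ and a maximal open subgroup~$K$, the restriction of
$\lambda(y)$ to $K/O$ inflates to zero in $H^*(K)$. So it is zero once $O$ is
small enough. There are only finitely many $y$ and~$K$ to consider. Thus for
small~$O$ the map $\lambda$ sends $\Ess(P)$ into $\Ess(H)$. Inflation sends
$\Ess(H)$ into $\Ess(P)$, and so $\Ess(P)$ is a direct summand of $\Ess(H)$.

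Finally, the $p$th powers of the elements of $P-\Phi(P)$ form a compact set
which does not contain~$1$. For small~$O$ this set is disjoint from~$O$. Then
every element of order~$p$ in~$H$ lies in $\Phi(H)$, and so $H$ has no direct
factor of order~$p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $E$, $I$, $M$ and~$M'$ be as in~\S\ref{section:Dickson}. Let $H$ be the
group which Theorem~\ref{thm:realize} provides for~$I$, and set
$G = H \times V$. Regard $M$ and $M'$ as modules over $H^*(E \times E')$. This
does not change $\cE(M')$ or the map~$\phi$, since it only repeats the summands
in~\eqref{eqn:four}.

By~\eqref{eqn:snake} the cokernel of~$\phi$ embeds in $\cC(M)$, which up to a
shift is a direct summand of $\cC(\Ess(H))$. The class of~$L$ in this cokernel
is nonzero by Lemma~\ref{lemma:notInImage}. By Lemma~\ref{lemma:inImage} it is
annihilated by $c_0,\ldots,c_{n-1}$, and hence by a power of~$S_+$. The theorem
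now follows from Lemma~\ref{lemma:criterion}.
\end{proof}

\begin{rk}
The loss of depth is caused by the action of $H^1(H)$ and its Bocksteins on
$\Ess(H)$. Suppose for instance that every homomorphism
$H \rightarrow \Z/p$ lifts to $\Z/p^2$, as happens if $G$ is abelian. Transfer
classes annihilate essential classes, so this action is trivial by
Lemma~\ref{lemma:divisible}(\ref{enum:lifts}). Lemma~\ref{lemma:product} then
gives $\Ess(G) = \Ess(H) \otimes \Ess(V)$, which is Cohen--Macaulay
by~\cite{Green} and~\cite{AG}.

The groups in Theorem~\ref{thm:sharp} are obtained by several limit arguments,
and we have no useful estimate for their orders. It would be interesting to
find a small example with $n=3$.
\end{rk}

\end{document}
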